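\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\ZG}{\mathrm{ZG}}
\newcommand{\TG}{\mathrm{TG}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\Load}{\mathsf{Load}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\halt}{\mathrm{stop}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Cat}{\mathop{\bigcirc}\limits}

\title{Tight Clique Reductions and Unconditional Lower Bounds\\ for Parsing Tree-Adjoining Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree-adjoining grammars extend context-free grammars and are a standard model of natural language syntax. Whether a fixed grammar of this kind generates a string of length $N$ can be decided in time $O(N^6)$ by dynamic programming, and in time $O(N^{2\omega})$ by fast matrix multiplication.

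Bringmann and Wellnitz (CPM'17) reduced $6k$-Clique on $n$ vertices to this problem, using strings of length $O(n^{k+1}\log n)$. The resulting lower bounds become tight only as $k\to\infty$, and only under the $k$-Clique hypothesis.

We shorten the strings to $O(n^k\log n)$ for every $k\ge2$. In particular, $12$-Clique reduces to tree-adjoining grammar recognition in nearly linear time. From the reduction we derive a lower bound that needs no hypothesis: a fixed monotone tree-adjoining language requires monotone circuits of size $N^6/\mathrm{polylog}\,N$. This matches dynamic programming, and it shows that the exponent $k$ is optimal among monotone projections. For context-free grammars, the same method gives a tight reduction from $6$-Clique and a monotone lower bound of $N^3/\mathrm{polylog}\,N$.
\end{abstract}

\section{Introduction}

Tree-adjoining grammars (TAGs)~\cite{JLT} build strings by inserting trees into other trees; Section~\ref{sec:prelim} recalls the definition. They express crossing dependencies that context-free grammars cannot, yet remain parsable in polynomial time. In the \emph{recognition} problem for a fixed TAG $\Gamma$, we are given a string of length $N$ and ask whether $\Gamma$ generates it. Dynamic programming takes time $O(N^6)$~\cite{VSJ}. Rajasekaran and Yooseph~\cite{RY} achieved $O(N^{2\omega})$, see also~\cite{CG}. Here $\omega$ is the matrix multiplication exponent, for which the bound $9/4$ was recently announced~\cite{OAImm}.

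Satta~\cite{Satta} related TAG parsing to Boolean matrix multiplication, using grammars that grow with the input. For a fixed grammar, the strongest result we know is due to Bringmann and Wellnitz~\cite{BW}: recognition in time $T(N)$ yields an $O(T(n^{k+1}\log n))$ algorithm for $6k$-Clique on $n$ vertices, for every fixed $k\ge1$. The \emph{$k$-Clique hypothesis} asserts that the classical exponents for $6k$-Clique are optimal, namely $2\omega k$ in general~\cite{NP} and $6k$ for ``combinatorial'' algorithms. Under this hypothesis, both parsers above have optimal exponents.

This explanation has three weaknesses. (1) It is not tight for any fixed $k$. To beat time $n^{4\omega}$ for $12$-Clique, for example, one would need a parser with exponent below $4\omega/3$ rather than $2\omega$. (2) It therefore needs the hypothesis for arbitrarily large cliques. This is its most demanding form, because a speedup for one clique size carries over to all multiples of that size. (3) The bound $N^6$ is conditional and concerns an informal class of algorithms.

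These points have become pressing. In 2026 the hyperclique hypothesis was refuted~\cite{ALPPW,Fischer}, and a refutation of the Exponential Time Hypothesis was announced~\cite{OAIeth}. Moreover,~\cite{JMN} cites a manuscript entitled \emph{The $k$-Clique hypothesis is dead, for good}, which we have not seen. None of our theorems assumes any form of the hypothesis.

\paragraph*{Context-free grammars}
The situation for context-free recognition is parallel. It takes time $O(N^3)$ with the CYK algorithm and $O(N^\omega)$ with Valiant's~\cite{Valiant}. After Lee's reduction for large grammars~\cite{Lee}, Abboud, Backurs, and Vassilevska Williams~\cite{ABV} reduced $3k$-Clique to a fixed grammar, again with strings of length $n^{k+1}$ up to logarithmic factors. A variant for compressible strings has length about $n^{k+2}$~\cite{ABBK}. For multiple context-free grammars, Conrado et al.~\cite{CKPP} gave lower bounds based on the Strong Exponential Time Hypothesis. We know of no earlier reduction to a fixed grammar that is tight for one fixed clique size.

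\paragraph*{Our contribution}
We remove the extra factor $n$.

\begin{thm}\label{thm:main}
There is a TAG $\Gamma$ of constant size with the following property. For every fixed $k\ge2$, given a graph $G$ on $n$ vertices, we can compute in time $O(n^k\log n)$ a string of length $O(n^k\log n)$ that $\Gamma$ generates if and only if $G$ has a $6k$-clique. The reduction is combinatorial.
\end{thm}

Thus an $O(N^{2\omega-\varepsilon})$ recognizer solves $12$-Clique in time $\tilde O(n^{4\omega-2\varepsilon})$, and a combinatorial $O(N^{6-\varepsilon})$ recognizer solves it combinatorially in time $\tilde O(n^{12-2\varepsilon})$.

The gain does not depend on the true complexity of finding cliques. Let $\kappa(s)$ be the infimum of the exponents in which $s$-Clique can be solved. The lower bound on the recognition exponent rises from $\kappa(6k)/(k+1)$ to $\kappa(6k)/k$. Furthermore, $\kappa$ is non-decreasing, and $\kappa(12j)\le j\kappa(12)$ by passing to the graph of $j$-cliques. Hence $\kappa(6k)/(k+1)\le\kappa(12)/2$ for all $k\ge1$. So our case $k=2$ alone implies every exponent bound that follows from~\cite{BW}.

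Our second result addresses weakness (3). Call a language over $\{0,1\}$ \emph{monotone} if changing a $0$ to a $1$ never takes a string out of it.

\begin{thm}\label{thm:mono}
There is a TAG over $\{0,1\}$ whose language is monotone, such that every monotone circuit recognizing its strings of length $N$ has size $\Omega(N^6/\log^{18}N)$. Conversely, every monotone language generated by a TAG has monotone circuits of size $O(N^6)$.
\end{thm}

The lower bound applies to every chart parser that evaluates a predetermined sequence of conjunctions and disjunctions and that, like CYK, stays correct when a position offers a set of terminals. We do not claim that it covers every algorithm one might call combinatorial. Some restriction on the model is necessary, in view of~\cite{RY}. Theorem~\ref{thm:mono} also implies that the exponent $k$ in Theorem~\ref{thm:main} is optimal among monotone projections, and that no such projection achieves it for $k=1$ (Corollary~\ref{cor:opt}).

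Both lower bounds extend to binary linear context-free rewriting systems (LCFRS) of any fan-out $f$, for which the standard parser takes time $O(N^{3f})$~\cite{SMFK}. Fan-out $1$ gives the context-free grammars.

\begin{thm}\label{thm:lcfrs}
For every $f\ge1$ there is a binary LCFRS of fan-out $f$ to which $3fk$-Clique reduces, for every fixed $k\ge2$, in time and with length $O(n^k\log n)$. There is also one over $\{0,1\}$ whose language is monotone and requires monotone circuits of size $\Omega(N^{3f}/\log^{9f}N)$.
\end{thm}

In particular, an $O(N^{\omega-\varepsilon})$ context-free recognizer solves $6$-Clique in time $\tilde O(n^{2\omega-2\varepsilon})$, and CYK is optimal among monotone circuits up to a factor $O(\log^9N)$.

\paragraph*{Techniques}
We keep the outer structure of~\cite{BW}, which builds on~\cite{ABV}. A derivation cuts the string at six places, each cut selects $k$ vertices, and three tests inspect four cuts each. The normal trees of~\cite{BW}, which grow a string at four positions, are also the model for our trees.

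In~\cite{ABV,BW}, every candidate $k$-clique is written out together with its neighborhoods, which costs the factor $n$. We instead represent a candidate by a position in the string, as was done in~\cite{ABBK}. The difficulty is then to test an edge between vertices that are stored in different positions. We cannot copy a vertex from one position to another, since a position holding $k+1$ vertices needs a string of length $n^{k+1}$.

The new idea is to rearrange the stored bits \emph{in place}. We view the four positions as registers of $m\approx k\log n$ bits each. By matching $d$ symbols against $2d$ or $2d+1$ symbols, a grammar can shift a register by one bit, exchanging that bit with a carry kept in the non-terminal. Each shift consumes $O(2^m)$ symbols. After $O(m)$ shifts, any two vertices lie in the same register, whose position then points into a copy of the adjacency matrix. This works for arbitrary constraints on up to $m$ bits, and not just for edges.

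The graph enters our string only through single symbols at fixed places, so the monotone clique lower bound of Alon and Boppana~\cite{AB}, which sharpens Razborov's~\cite{Razborov}, transfers to parsing. Makarov~\cite{Makarov} earlier combined CYK with monotone circuit bounds, in order to bound the size of grammars from below. For other fine-grained lower bounds in restricted models, see~\cite{CLSS,Chukhin}.

\section{Preliminaries on grammars and circuits}\label{sec:prelim}

We use the TAG formalism of~\cite{BW}. A TAG consists of finitely many \emph{initial} and \emph{auxiliary} trees. Their leaves carry terminals and their other nodes carry non-terminals, with one exception: an auxiliary tree has one leaf, its \emph{foot}, that carries the label of its root. Nodes other than the root and the leaves may be \emph{marked}.

Let $v$ be a marked node, and take an auxiliary tree whose root has the label of $v$. To \emph{adjoin} this tree at $v$, we unmark $v$, detach the subtree at $v$, put the auxiliary tree in its place, and put the detached subtree in place of the foot. A tree is \emph{complete} if it has no marks. The language $L(\Gamma)$ consists of the leaf sequences of the complete trees that can be derived from initial trees.

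We write $A(\dots)$ for a node labeled $A$ with the listed children, and $A^*(\dots)$ if the node is marked. A terminal string in such a list stands for a sequence of leaves. Let $Y(A)$ be the set of pairs $(\alpha,\beta)$ such that $\alpha A\beta$ is the leaf sequence of a complete tree derived from an auxiliary tree with root $A$. Adjunctions at different nodes commute. Hence completing a tree amounts to the following rule: for each marked node, labeled $A$ say, choose $(\alpha,\beta)\in Y(A)$, and put $\alpha$ before and $\beta$ after the leaves below that node. The sets $Y(A)$ are the least sets closed under applying this rule to the auxiliary trees.

We write $\bigcirc$ for iterated concatenation and $w^R$ for the reverse of $w$, and we set $K^R=\{w^R\mid w\in K\}$ for a language $K$.

A \emph{monotone circuit} consists of AND and OR gates of fan-in two, and its size is the number of gates. A \emph{monotone projection} of a Boolean function is obtained by substituting constants and unnegated variables for its inputs. This does not increase monotone circuit size. We need one external result.

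\begin{thm}[Alon and Boppana~\cite{AB}]\label{thm:AB}
For fixed $s\ge3$, every monotone circuit that decides from the $\binom n2$ edge indicators of a graph whether it has an $s$-clique has size $\Omega(n^s/\log^s n)$.
\end{thm}

\section{Encoding constraints in a string}\label{sec:string}

We translate the graph into constraints, the constraints into programs for a small register machine, and the programs into a string. The machine has $g$ registers. For TAGs we take $g=4$; other values appear only in Section~\ref{sec:lcfrs}.

\paragraph*{Constraints}
Let $m\ge2$. We identify $m$-bit strings with the numbers $0,\dots,2^m-1$, most significant bit first. A bar denotes bitwise complement, so $\bar x=2^m-1-x$. A \emph{constraint} is a set of at most $m$ Boolean variables together with a truth table on them.

A \emph{triangular system} has six blocks $x_1,\dots,x_6$ of $m$ variables each, arranged in the three \emph{groups}
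\[
\{x_1,x_6\},\qquad \{x_2,x_5\},\qquad \{x_3,x_4\},
\]
and a list of $t\ge1$ constraints, each involving at most two groups.

Given a graph $G$ on the vertices $0,\dots,n-1$, let $\ell=\lceil\log_2n\rceil$ and $m=k\ell$. Split each block into $k$ numbers of $\ell$ bits, and call these $v_1,\dots,v_{6k}$. For all $i<j$, add the constraint that $v_i$ and $v_j$ are distinct adjacent vertices of $G$. It involves at most two blocks and has $2\ell\le m$ variables; this is where we use $k\ge2$. The resulting \emph{clique system} is triangular, and it is satisfiable if and only if $G$ has a $6k$-clique. It has $t=\binom{6k}2$ and $2^m\le(2n)^k$. Every entry of its truth tables is either the constant $0$ or an edge indicator of $G$.

\paragraph*{Shift programs}
The machine has registers $D_1,\dots,D_g$ of $m$ bits each, and a carry bit $c$ that is initially $0$. An \emph{instruction} is a pair $(h,T)$ of a register number $h$ and a table $T\colon\{0,1\}^m\to\{0,1\}$. It rejects if $T(D_h)=0$. Otherwise, writing $D_h=b\,y$ with first bit $b$, it performs the \emph{shift}
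\[
(D_h,\;c)\;\leftarrow\;(\bar y\,c,\;b).
\]
The complement is a by-product of our encoding and does no harm. An instruction is \emph{blind} if its table is the all-ones table $\mathbf 1$. A \emph{shift program} is a sequence of instructions $(h_1,T_1),\dots,(h_\lambda,T_\lambda)$ with $\lambda\ge1$ and $h_1=1$. It \emph{accepts} the initial register contents if no instruction rejects.

\begin{lemma}\label{lem:compile}
Suppose the registers initially hold $gm$ distinct variables, some of them negated, in a known arrangement. For any $t$ constraints on these variables there is a shift program with at most $1+t(gm+1)$ instructions that accepts exactly the assignments satisfying all of them. Each table entry of the program is the constant $1$ or a copy of an entry of a given truth table. The sequence of register numbers and the pattern of copies do not depend on the values of these entries.
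\end{lemma}

\begin{proof}
Consider $gm+1$ \emph{items}: the variables and the initial carry bit. A shift only moves items and negates some of them. So at every point of a program we know where each item is and whether it is negated, regardless of the assignment. Ignoring signs, each register is a queue of $m$ items. A shift of $D_h$ appends the item in the carry to this queue and moves the front item into the carry.

Begin with the instruction $(1,\mathbf1)$, and then treat the constraints one by one. Let $U$ be the variable set of the current constraint. As long as some item of $U$ lies outside $D_1$, do the following.
\begin{itemize}
\item If the carry holds an item of $U$, blindly shift $D_1$.
\item Otherwise, some $D_h$ with $h\ne1$ holds an item of $U$. Blindly shift such a register.
\end{itemize}
During this loop, $D_1$ receives only items of $U$. After $m$ shifts it would hold $m$ distinct items of $U$, and hence all of $U$. Every other register receives only items outside $U$, so after $m$ shifts it holds no item of $U$ and is not chosen again. The loop thus ends after at most $gm$ shifts.

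Now append the instruction $(1,T)$, where $T(x)$ is defined as follows: read the values of $U$ from their known places in $x$, undo the known negations, and look up the result in the truth table of the constraint. This instruction rejects exactly if the constraint is violated.
\end{proof}

\paragraph*{Gadgets}
Our alphabet $\Sigma$ consists of the letters $a,\$,e$, the \emph{control symbols} $[0],\dots,[g]$, and four \emph{cells} $\langle b,\theta\rangle$ with $b,\theta\in\{0,1\}$. For $g=4$ it has $12$ letters. Put $H_b=\{\langle b,0\rangle,\langle b,1\rangle\}$ and $H=H_0\cup H_1$.

The \emph{zone gadget} of a table $T$ lists its entries, each tagged with the first bit of its index:
\[
\ZG(T):=\Cat_{x=0}^{2^m-1}\big\langle \lfloor x/2^{m-1}\rfloor,\,T(x)\big\rangle .
\]
Its cells are numbered from $0$. For a shift program $\Pi=(h_1,T_1),\dots,(h_\lambda,T_\lambda)$, put $h_{\lambda+1}:=0$. The \emph{track gadget} of register $h$ lists the instructions acting on it, in program order. Each is followed by the number of the register that moves next:
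\[
\TG(\Pi,h):=\$\;\Big(\Cat_{i\,:\,h_i=h}\ZG(T_i)\,[h_{i+1}]\Big)\;\ZG(\mathbf1).
\]
A \emph{selector gadget} joins two tracks back to back:
\[
\SG(\Pi,h;\,\Pi',h'):=\TG(\Pi,h)^R\;\,a^{2^m-1}\;\,\TG(\Pi',h').
\]
Cutting its run of $a$'s after $x$ letters leaves $a^x$ on the left and $a^{\bar x}$ on the right. These will be the initial values of the two registers.

Now take a triangular system and let $g=4$. We use three programs with the following initial register contents:
\begin{equation}\label{eq:init}
\sP:\ (x_1,\bar x_3,x_4,\bar x_6),\qquad
\sQ:\ (\bar x_1,x_2,\bar x_5,x_6),\qquad
\sR:\ (\bar x_2,x_3,\bar x_4,x_5).
\end{equation}
Each pair of groups is seen by one program. Assign every constraint to a program that sees all its variables, and build $\sP,\sQ,\sR$ by Lemma~\ref{lem:compile}. An assignment then satisfies the system if and only if all three programs accept~\eqref{eq:init}. The encoding of the system is
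\begin{align*}
W:={}&\SG(\sP,1;\sQ,1)\;\;\SG(\sQ,2;\sR,1)\;\;\SG(\sR,2;\sP,2)\;\;e\\
&\SG(\sP,3;\sR,3)\;\;\SG(\sR,4;\sQ,3)\;\;\SG(\sQ,4;\sP,4).
\end{align*}

The programs have $O(tm)$ instructions, so $|W|=O(tm2^m)$. Only $t$ instructions are not blind, and each of their tables can be computed in time $O(m2^m)$. Hence $W$ can be built in time $O(tm2^m)$. For the clique system, both bounds are $O(n^k\log n)$.

\section{Shifting registers with trees}\label{sec:trees}

We first express a single instruction by a linear language. A finite automaton then chains these languages into the execution of a program, and finally a TAG runs the automaton three times. None of these objects depends on $m$ or on the programs.

\subsection{Basic moves}

Call a language \emph{simple} if it has a context-free grammar in which all rules have the form $X\to uX'v$ with terminal strings $u,v$, except for exactly one rule $X_0\to\sigma$ with a terminal $\sigma$. One-letter languages $\{\sigma\}$ are simple, and so is the reverse of a simple language.

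\paragraph*{Loading a register}
The language
\[
\Load:=\{a^d\,\$\,w\mid d\ge0,\ w\in H^d\}
\]
is simple, by the rules $X\to aX\eta$ for $\eta\in H$, and $X\to\$$. For $0\le d<2^m$, any string that starts with $a^d\,\TG(\Pi,h)$ has exactly one prefix in $\Load$. This prefix ends just before cell $d$ of the first zone.

\paragraph*{Executing an instruction}
For $b,c\in\{0,1\}$ and $h'\in\{0,\dots,g\}$, let $\Move(b,c,h')$ consist of all strings
\[
\langle b,1\rangle\;u\;v\;[h']\;w
\qquad\text{with}\qquad
u\in H_b^*,\quad w\in H^{2|u|+c},
\]
where $v\in H_1^*$ if $b=0$, and $v$ is empty if $b=1$. This language is simple, with start symbol $X_1$ and the rules
\begin{align*}
X_1&\to\langle b,1\rangle\,X_2\,w' &&(w'\in H^c), & X_2&\to X_3,\\
X_2&\to\eta\,X_2\,w'' &&(\eta\in H_b,\ w''\in H^2), & X_3&\to[h'],\\
X_3&\to\eta\,X_3 &&(\eta\in H_1,\text{ only if }b=0).
\end{align*}

\begin{lemma}\label{lem:move}
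Let $x=b\,y$ be an $m$-bit string with first bit $b$. Let $z$ be a string that starts with the cells $x,\dots,2^m-1$ of $\ZG(T)$, followed by $[h']\,\ZG(T')$. Then $z$ has a prefix in $\Move(b',c,h'')$ if and only if $T(x)=1$, $b'=b$, and $h''=h'$. In that case the prefix is unique, and it ends just before the cell of $\ZG(T')$ whose number has the binary representation $\bar y\,c$.
\end{lemma}

\begin{proof}
The first letter of $z$ is $\langle b,T(x)\rangle$, which forces $b'=b$ and $T(x)=1$. The first letter of $z$ that is not a cell is $[h']$. This forces $h''=h'$, and it forces $uv$ to be the rest of $\ZG(T)$.

That rest consists of $2^{m-1}-1-y=\bar y$ letters from $H_b$, followed, if $b=0$, by $2^{m-1}$ letters from $H_1$. Since $H_0$ and $H_1$ are disjoint, it has exactly one admissible factorization $uv$, and $|u|=\bar y$. Hence $w$ must consist of the next $2\bar y+c$ letters. As $2\bar y+c\le2^m-1$, these are cells of $\ZG(T')$, so the prefix exists and ends where claimed.
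\end{proof}

\subsection{Running programs}

We define a finite automaton $\mathcal A$ that writes on $g$ initially empty tapes. Each transition has a label $(h,K)$ with a simple language $K$, and it appends an arbitrary string of $K$ to tape $h$.

The states are $\mathrm{load}_1,\dots,\mathrm{load}_g$, the pairs $(h,c)$ with $1\le h\le g$ and $c\in\{0,1\}$, and $\halt$. We write $\start$ for $\mathrm{load}_1$. We read $\mathrm{load}_{g+1}$ as $(1,0)$, and both $(0,0)$ and $(0,1)$ as $\halt$. For all $1\le h\le g$, $0\le h'\le g$, $b,c\in\{0,1\}$, and $\sigma\in\Sigma$, the transitions are
\[
\mathrm{load}_h\xrightarrow{(h,\,\Load)}\mathrm{load}_{h+1},\qquad
(h,c)\xrightarrow{(h,\,\Move(b,c,h'))}(h',b),\qquad
\halt\xrightarrow{(h,\,\{\sigma\})}\halt .
\]
Let $\Run$ be the set of $g$-tuples that can be written along paths from $\start$ to $\halt$. Because of the loading transitions, every component of such a tuple contains a $\$$.

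\begin{lemma}\label{lem:run}
Let $\Pi$ be a shift program. For $1\le h\le g$, let $u_h=a^{d_h}\,\TG(\Pi,h)\,z_h$ with $0\le d_h<2^m$ and arbitrary $z_h\in\Sigma^*$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Pi$ accepts $(d_1,\dots,d_g)$;
\item[(ii)] $(u_1,\dots,u_g)\in\Run$;
\item[(iii)] there is $(w_1,\dots,w_g)\in\Run$ such that each $w_h$ is a prefix of $u_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider computations of $\mathcal A$ from $\start$ in which each tape $h$ holds a prefix of $u_h$. Call the end of this prefix \emph{head $h$}. We claim that after the $g$ loading transitions and $i-1$ further ones, where $1\le i\le\lambda+1$, the following invariant holds.
\begin{itemize}
\item None of the first $i-1$ instructions of $\Pi$ rejects on input $(d_1,\dots,d_g)$. Let $D_1,\dots,D_g,c$ be the contents of the machine after these instructions.
\item The state of $\mathcal A$ is $(h_i,c)$.
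\item Each head $h$ is just before cell $D_h$ of the zone of the first instruction $j\ge i$ with $h_j=h$. If there is no such instruction, it is just before cell $D_h$ of the last zone of $\TG(\Pi,h)$.
\end{itemize}
The loading transitions can be carried out in exactly one way. Since $h_1=1$, they establish the invariant for $i=1$.

Suppose it holds for some $i\le\lambda$. Then head $h_i$ is in $\ZG(T_i)$, which is followed by $[h_{i+1}]$ and the next zone of that track. By Lemma~\ref{lem:move}, the computation can continue if and only if $T_i(D_{h_i})=1$. In that case the transition is unique. Writing $D_{h_i}=b\,y$, it leads to the state $(h_{i+1},b)$ and puts head $h_i$ before cell $\bar y\,c$ of the next zone. The other heads stay in place. This is the invariant for $i+1$.

The state $(h_i,c)$ equals $\halt$ only for $i=\lambda+1$, so (iii) implies (i). If (i) holds, the computation reaches $\halt$, and the loops there can write the rest of every $u_h$. This gives (ii), which trivially implies (iii).
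\end{proof}

\subsection{Detecting cliques}

Let $g=4$. We now turn $\mathcal A$ into trees.

\paragraph*{Writing a simple language}
Let $K$ be simple, with start symbol $X_1$ and final rule $X_0\to\sigma$. We give each such language its own non-terminals. Add the auxiliary tree $X\big(u,\,X'^{\,*}(X),\,v\big)$ for each rule $X\to uX'v$, and add the auxiliary tree $X_0(X_0)$. By induction, $Y(X)$ is the set of pairs $(\alpha,\beta)$ such that the grammar of $K$ derives $\alpha X_0\beta$ from $X$. So the completions of the subtree $\Delta_K:=X_1^*(\sigma)$ spell exactly the strings of $K$.

\paragraph*{Writing at one of four positions}
For non-terminals $A$ and $A'$, we define the auxiliary tree $\Step(A,A',h,K)$ by the following table. The last column shows the pairs that it contributes to $Y(A)$, where $(\alpha,\beta)\in Y(A')$ and $w\in K$.
\[
\begin{array}{c|l|l}
h&\Step(A,A',h,K)&\text{pair}\\\hline
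1&A\big(\Delta_K,\,A'^{\,*}(A)\big)&(w\alpha,\ \beta)\\
2&A\big(A'^{\,*}(\Delta_K,\,A)\big)&(\alpha w,\ \beta)\\
3&A\big(A'^{\,*}(A,\,\Delta_K)\big)&(\alpha,\ w\beta)\\
4&A\big(A'^{\,*}(A),\,\Delta_K\big)&(\alpha,\ \beta w)
\end{array}
\]

\paragraph*{The grammar}
For each state $s$ of $\mathcal A$, the grammar $\Gamma$ has a forward non-terminal $F_s$ and a backward non-terminal $B_s$. For each transition from $s$ to $s'$ with label $(h,K)$, it has the trees
\[
\begin{array}{llll}
\Step(F_s,F_{s'},h,K)&\text{and}&\Step(B_{s'},B_s,h,K^R)&\text{if $h$ is odd},\\
\Step(F_s,F_{s'},h,K^R)&\text{and}&\Step(B_{s'},B_s,h,K)&\text{if $h$ is even},
\end{array}
\]
together with the trees for $K$ and $K^R$. It has two more auxiliary trees,
\[
F_{\halt}(F_{\halt})\qquad\text{and}\qquad
B_{\start}\big(F_{\start}^*(F_{\start}^*(B_{\start}))\big),
\]
and the single initial tree $S\big(B_{\halt}^*(e)\big)$. The size of $\Gamma$ is an absolute constant.

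\begin{lemma}\label{lem:lang}
$L(\Gamma)$ is the set of all strings
\begin{equation}\label{eq:shape}
(p_1^R\,q_1)\;(q_2^R\,r_1)\;(r_2^R\,p_2)\;e\;(p_3^R\,r_3)\;(r_4^R\,q_3)\;(q_4^R\,p_4)
\qquad\text{with } p,q,r\in\Run,
\end{equation}
where the parentheses only indicate grouping.
\end{lemma}

\begin{proof}
We first claim that $Y(F_s)$ consists of the pairs $(w_1w_2^R,\,w_3w_4^R)$ such that $(w_1,\dots,w_4)$ can be written along a path from $s$ to $\halt$. The tree $F_\halt(F_\halt)$ accounts for the empty path. Putting a transition in front of a path prepends a string $w\in K$ to $w_h$. For odd $h$ this puts $w$ at the left end of a component of the pair, and for even $h$ it puts $w^R$ at the right end. By the table, the forward trees do exactly this. Both inclusions follow by induction.

Consequently, the tree with root $B_\start$ and two nodes marked $F_\start$ contributes the set
\[
J=\big\{(q_1q_2^R\,r_1r_2^R,\ \ r_3r_4^R\,q_3q_4^R)\ \big|\ q,r\in\Run\big\},
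\]
where $q$ comes from the upper marked node and $r$ from the lower one.

Next, $Y(B_s)$ consists of the pairs $(p_1^R\,\alpha\,p_2,\ p_3^R\,\beta\,p_4)$ such that $(\alpha,\beta)\in J$ and $p$ can be written along a path from $\start$ to $s$. The set $J$ accounts for the empty path. Extending a path at its end appends a string $w\in K$ to $p_h$. For odd $h$ this puts $w^R$ at the left end of a component, and for even $h$ it puts $w$ at the right end. The backward trees do exactly this, so induction applies again.

Finally, the initial tree places $e$ between the two components of a pair in $Y(B_\halt)$.
\end{proof}

The next lemma allows padding, which we need in Section~\ref{sec:mono}.

\begin{lemma}\label{lem:correct}
Let $W$ encode a triangular system, and let $j\ge0$. Then $\Gamma$ generates $Wa^j$ if and only if the system is satisfiable.
\end{lemma}

\begin{proof}
Suppose that $x_1,\dots,x_6$ satisfy the system, so that $\sP,\sQ,\sR$ accept~\eqref{eq:init}. Let $p_h=a^{d_h}\TG(\sP,h)$, where $(d_1,\dots,d_4)$ is the input of $\sP$, and append $a^j$ to $p_4$. Define $q$ and $r$ in the same way from $\sQ$ and $\sR$, without padding. By Lemma~\ref{lem:run}, we have $p,q,r\in\Run$. In the middle of the $i$-th parenthesis of~\eqref{eq:shape} we find $a^{x_i}a^{\bar x_i}=a^{2^m-1}$. So this parenthesis is the $i$-th selector gadget of $W$, followed by $a^j$ if $i=6$. By Lemma~\ref{lem:lang}, $\Gamma$ generates $Wa^j$.

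Conversely, suppose that $Wa^j$ has the form~\eqref{eq:shape}. Call the boundary between the two factors in the $i$-th parenthesis the \emph{$i$-th cut}. Each of the twelve factors contains a $\$$, and $Wa^j$ contains exactly twelve. So each factor contains exactly one, and the $i$-th cut lies between the $(2i-1)$-th and the $2i$-th $\$$. Between these two lies precisely the run $a^{2^m-1}$ of the $i$-th selector gadget. Let $x_i$ be the number of letters of this run to the left of the cut.

Reading leftwards from the $i$-th cut, we see $a^{x_i}$ and then the left track gadget of the selector, in unreversed order. Reading rightwards, we see $a^{\bar x_i}$ and then its right track gadget. Hence $p_1,p_2,p_3,p_4$ are prefixes of strings that start with
\[
a^{x_1}\TG(\sP,1),\qquad a^{\bar x_3}\TG(\sP,2),\qquad a^{x_4}\TG(\sP,3),\qquad a^{\bar x_6}\TG(\sP,4),
\]
respectively. By Lemma~\ref{lem:run}, $\sP$ accepts $(x_1,\bar x_3,x_4,\bar x_6)$. In the same way, $q$ shows that $\sQ$ accepts $(\bar x_1,x_2,\bar x_5,x_6)$, and $r$ shows that $\sR$ accepts $(\bar x_2,x_3,\bar x_4,x_5)$. So all constraints are satisfied.
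\end{proof}

Applying Lemma~\ref{lem:correct} to the clique system, with the length and time bounds from Section~\ref{sec:string}, proves Theorem~\ref{thm:main}.

\section{Bounding monotone circuits}\label{sec:mono}

\paragraph*{Passing to bits}
Order $\Sigma$ by $\langle b,0\rangle\preceq\langle b,1\rangle$ for $b\in\{0,1\}$, with no other relations between distinct letters. Extend the order position by position to strings of equal length. The languages $\Load$ and $\Move(b,c,h')$ are upward closed, and the loops at $\halt$ can write any letter. Hence $\Run$ is upward closed in each component, and by Lemma~\ref{lem:lang}, $L(\Gamma)$ is upward closed.

For $\sigma\in\Sigma$, let $\varphi(\sigma)\in\{0,1\}^{12}$ be the indicator vector of $\{\sigma'\mid\sigma'\preceq\sigma\}$, and extend $\varphi$ to strings by concatenation. Then $\varphi(\sigma)\le\varphi(\sigma')$ holds bitwise if and only if $\sigma\preceq\sigma'$. Also, one bit of $\varphi(\langle b,\theta\rangle)$ equals $\theta$, and the other bits do not depend on $\theta$.

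Obtain $\Gamma_{01}$ from $\Gamma$ as follows. In every tree, replace each terminal leaf $\sigma$ by twelve leaves spelling a string that is bitwise at least $\varphi(\sigma)$. Also append at most eleven arbitrary bits as last children of the root of the initial tree. We include the trees for all possible choices, of which there are constantly many.

\begin{lemma}\label{lem:bits}
$L(\Gamma_{01})$ is monotone. For $w\in\Sigma^*$ and $0\le i\le11$, it contains $\varphi(w)\,0^i$ if and only if $w\in L(\Gamma)$.
\end{lemma}

\begin{proof}
By construction, $L(\Gamma_{01})$ consists of the strings $yy'$ with $|y'|\le11$ and $y\ge\varphi(w')$ for some $w'\in L(\Gamma)$. This set is monotone, and it contains $\varphi(w)0^i$ if $w\in L(\Gamma)$. Conversely, if $\varphi(w)0^i=yy'$ is such a factorization, then $y=\varphi(w)$, because $12$ divides $|y|$. Thus $w'\preceq w$, and $w\in L(\Gamma)$ by upward closure.
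\end{proof}

\begin{lemma}\label{lem:proj}
Fix $k\ge2$. There is a constant $C$ such that, whenever $n\ge2$ and $N\ge Cn^k\log n$, the $6k$-Clique function on $n$ vertices is a monotone projection of the indicator function of $L(\Gamma_{01})\cap\{0,1\}^N$.
\end{lemma}

\begin{proof}
Let $W$ encode the clique system of $G$. By Lemma~\ref{lem:compile}, the length of $W$ depends only on $n$ and $k$. Each letter of $W$ is either independent of $G$, or equals $\langle b,\theta\rangle$ for a fixed $b$ and the indicator $\theta$ of a fixed edge. Choose $C$ so that $12|W|\le N$, and write $N=12(|W|+j)+i$ with $0\le i\le11$. Every bit of $\varphi(Wa^j)\,0^i$ is a constant or an edge indicator. By Lemmas~\ref{lem:correct} and~\ref{lem:bits}, this string lies in $L(\Gamma_{01})$ if and only if $G$ has a $6k$-clique.
\end{proof}

\paragraph*{The upper bound}
The matching circuits are just the dynamic program of~\cite{VSJ}. We include the argument for completeness.

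\begin{lemma}\label{lem:upper}
If a TAG generates a monotone language $L\subseteq\{0,1\}^*$, then $L\cap\{0,1\}^N$ has monotone circuits of size $O(N^6)$.
\end{lemma}

\begin{proof}
A \emph{part} of an initial or auxiliary tree is a node with its subtree, or the subtrees of the first few children of a node. A chart entry states that some completion of a part matches given intervals of the input. A part without the foot matches one non-empty interval. A part with the foot matches two possibly empty intervals, one on each side of the foot.

On input $y\in\{0,1\}^N$, let a leaf $0$ match every position, and let a leaf $1$ match position $i$ if $y_i=1$. A foot matches any two empty intervals in left-to-right order. All other entries are inferred by copying an entry, by concatenating the next child to its left siblings, or by wrapping an auxiliary tree around the children of a marked node. Each inference has at most two premises and involves at most six interval endpoints, so there are $O(N^6)$ inferences. An initial tree matches the whole input if and only if some string of $L$ is bitwise at most $y$. As $L$ is monotone, this means $y\in L$.

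Process the entries by increasing total length of their intervals, and for equal length take the one-interval entries first. Each premise of an inference then either comes before its conclusion or has exactly the same intervals. Only $O(1)$ entries share the same intervals, so $O(1)$ rounds of their inferences suffice. Each round is an OR of ANDs, and the total size is $O(N^6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Given a large $N$, apply Lemma~\ref{lem:proj} with $k=2$ and the largest admissible $n$, which is $\Theta(\sqrt{N/\log N})$. By Theorem~\ref{thm:AB}, a monotone circuit for $L(\Gamma_{01})\cap\{0,1\}^N$ has size
\[
\Omega\Big(\frac{n^{12}}{\log^{12}n}\Big)=\Omega\Big(\frac{N^6}{\log^{18}N}\Big).
\]
The converse statement is Lemma~\ref{lem:upper}.
\end{proof}

\begin{cor}\label{cor:opt}
Fix $k\ge1$ and a TAG with a monotone language $L$. If $6k$-Clique on $n\ge6k$ vertices is a monotone projection of $L\cap\{0,1\}^N$, then $N\ge\binom n2$ and $N=\Omega(n^k/\log^kn)$.
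\end{cor}

\begin{proof}
The clique function depends on every edge, so every edge indicator must occur in the string. Lemma~\ref{lem:upper} and Theorem~\ref{thm:AB} give $N^6=\Omega(n^{6k}/\log^{6k}n)$.
\end{proof}

Our construction also handles $k=1$ with length $O(n^2\log n)$: take $m=2\ell$ and leave half of each block unused. The optimal length of a monotone projection is therefore $n^{\max\{k,2\}}$ for every $k\ge1$, up to polylogarithmic factors.

\section{Changing the grammar formalism}\label{sec:lcfrs}

In a \emph{binary LCFRS of fan-out $f$}, each non-terminal derives tuples of a fixed number of strings, at most $f$, and the start symbol derives single strings. A rule takes the tuples of at most two non-terminals and forms a new tuple by concatenating their components, each used exactly once, with terminals. For $f=1$, we may regard such a system as a context-free grammar.

\begin{proof}[Proof of Theorem~\ref{thm:lcfrs}]
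Use the automaton $\mathcal A$ with $g=2f$ tapes. The non-terminals $F_s$ and $B_s$ now derive $f$-tuples, and each simple language is derived by non-terminals of fan-out $1$. A transition from $s$ to $s'$ with label $(h,K)$ gives two binary rules, both acting on component $\lceil h/2\rceil$:
\begin{itemize}
\item $F_s$ is obtained from $F_{s'}$ by prepending a string of $K$ if $h$ is odd, and by appending a string of $K^R$ if $h$ is even.
\item $B_{s'}$ is obtained from $B_s$ by prepending a string of $K^R$ if $h$ is odd, and by appending a string of $K$ if $h$ is even.
\end{itemize}
Further, $F_\halt$ derives the tuple of empty strings, and $B_\start$ derives the componentwise concatenation of two tuples of $F_\start$. The start symbol concatenates the components of a tuple of $B_\halt$. The two inductions in the proof of Lemma~\ref{lem:lang} show that the language consists of the strings
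\[
\Cat_{i=1}^f\ (p_{2i-1}^R\,q_{2i-1})\;(q_{2i}^R\,r_{2i-1})\;(r_{2i}^R\,p_{2i})
\qquad\text{with }p,q,r\in\Run .
\]

Take $3f$ blocks $x_{i,j}$ with $1\le i\le f$ and $1\le j\le3$, where the $j$-th group consists of $x_{1,j},\dots,x_{f,j}$. Each block holds $k$ vertices, and the constraints describe a $3fk$-clique as in Section~\ref{sec:string}. Registers $2i-1$ and $2i$ start with
\[
\sP:\ (x_{i,1},\bar x_{i,3}),\qquad \sQ:\ (\bar x_{i,1},x_{i,2}),\qquad \sR:\ (\bar x_{i,2},x_{i,3}).
\]
Again each pair of groups is seen by one program. Build the programs by Lemma~\ref{lem:compile}, and let
\[
W:=\Cat_{i=1}^f\ \SG(\sP,2i-1;\sQ,2i-1)\;\;\SG(\sQ,2i;\sR,2i-1)\;\;\SG(\sR,2i;\sP,2i).
\]
This string has length $O(n^k\log n)$ and is built in the same time. It contains $6f$ letters $\$$, one for each of the $6f$ factors above. As in Lemma~\ref{lem:correct}, this forces one cut into the run of $a$'s of each selector gadget. Lemma~\ref{lem:run} then shows that $W$, with any padding by $a$'s, is generated if and only if $G$ has a $3fk$-clique.

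The language is again upward closed. The proofs of Lemmas~\ref{lem:bits} and~\ref{lem:proj} apply with $|\Sigma|=2f+8$ in place of $12$, now replacing terminals in rules rather than in trees. For $k=2$ and $n=\Theta(\sqrt{N/\log N})$, Theorem~\ref{thm:AB} gives the bound $\Omega(n^{6f}/\log^{6f}n)=\Omega(N^{3f}/\log^{9f}N)$.
\end{proof}

\end{document}
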